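\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\nf}{\mathord{\downarrow}}
\newcommand{\f}[1]{\mathsf{#1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Eq}{Eq}

\title{Computing intruder knowledge modulo AC, without failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deducibility and static equivalence describe what an attacker learns from a list of messages. For a convergent rewrite system, the procedure YAPA of Baudet, Cortier and Delaune computes a finite description of both, provided that it neither fails nor diverges. It does not support associative and commutative (AC) symbols, and it describes deducible terms by ground terms only.

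We give a procedure with the same guarantees for every system that is convergent modulo public AC symbols. It has no failure case, it uses patterns with variables, and we characterize the inputs on which it terminates. These strictly include the inputs on which YAPA succeeds. We derive decidability for a syntactic class of theories in which encryption, signatures and exponentiation may interact with exclusive or, or with an abelian group. Three undecidability results show that neither condition of the characterization can be dropped.
\end{abstract}

\section{Introduction}

The symbolic analysis of a security protocol raises two basic questions about a list of observed messages. The first is whether an attacker can compute a given secret from it. The second is whether the attacker can tell it from another list, say one in which a different vote was cast. In the applied pi calculus~\cite{AF} these questions are called \emph{deducibility} and \emph{static equivalence}. They depend on an equational theory that models the primitives, and both are undecidable for convergent theories~\cite{AC}.

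Abadi and Cortier~\cite{AC} decide them for locally stable theories (see also~\cite{AFN}). Part of their algorithm must be supplied for each theory, and with AC symbols static equivalence needs a further hypothesis. Later results treat monoidal theories~\cite{CD}, disjoint unions~\cite{ACD}, two theories from electronic voting~\cite{BBC}, and subterm convergent systems modulo certain permutative axioms~\cite{EMR}. Recent work covers contracting systems, which are locally stable~\cite{Bunch}, and deduction for erasing string rewriting systems~\cite{DT}.

Two procedures take the rewrite system itself as input. YAPA, by Baudet, Cortier and Delaune~\cite{BCD}, saturates a set of ground deduction facts and a set of equations. Their main theorem says that a saturated state describes all deducible terms and all visible equations. Saturation may fail, although it does not for the theories they call layered. If failure is excluded, it terminates exactly when the deducible normal forms can be built from finitely many ground terms. KiSs, by Ciob\^ac\u{a}, Delaune and Kremer~\cite{CDK}, avoids failure by allowing variables in deduction facts. Its termination was proved for subterm convergent theories and for several individual theories. Neither procedure handles AC symbols. Adding them, and combining the two techniques, are the problems left open in~\cite{BCD}.

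\paragraph{Our contributions.}
We extend the main theorem of~\cite{BCD} to rewriting modulo AC and to facts with variables, and we remove the failure case (Theorem~\ref{thm:main}). The central notion is a \emph{basis}: a finite set of deducible patterns from which every deducible normal form is obtained by composition. Our procedure terminates if and only if there is a basis that is both
\begin{itemize}
\item \emph{admissible}: its patterns do not overlap cyclically, or they are linear and there is no AC symbol; and
\item \emph{finitary}: its compositions create finitely many most general redexes and equalities.
\end{itemize}

The second condition is often automatic (Theorem~\ref{thm:tame}). Without AC symbols, every acyclic basis is finitary. In particular, the termination criterion of~\cite{BCD} implies decidability for every convergent theory, layered or not. With AC symbols, a ground basis is enough for the systems that we call tame, which include exclusive or and abelian groups. We also obtain decidability for a syntactic class of \emph{flat} theories (Theorem~\ref{thm:flat}). It contains blind signatures, malleable encryption, trapdoor commitments, Diffie--Hellman exponentiation, re-encryption over a group, and encryption that is homomorphic for exclusive or.

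One would like to compute a finite description whenever one exists. We prove that this is impossible. We also prove that a linear basis alone does not give decidability, and that modulo AC even a ground basis does not (Theorem~\ref{thm:limits}).

These are results on decidability. The procedure is a search, and we claim no efficiency for it. We also do not claim that it terminates on every individual input on which KiSs does.

\paragraph{Outline.}
Sections~\ref{sec:prelim} and~\ref{sec:know} fix the setting. Section~\ref{sec:proc} presents the procedure and the main theorem, whose proof occupies Sections~\ref{sec:sound} and~\ref{sec:fail}. Section~\ref{sec:term} gives criteria for termination, and Section~\ref{sec:limits} the undecidability results. Two technical proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Term algebra}

Each function symbol is public or private. The signature is finite, apart from infinitely many \emph{free} constants of each kind, which occur in no rewrite rule. Some public binary symbols, possibly none, are associative and commutative. We write $+$ for any of them, and we identify terms that are equal modulo AC. All other symbols are \emph{ordinary}. A term is \emph{linear} if no variable occurs twice in it.

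A \emph{$+$-sum} is a term with root $+$. Every term $t$ is the sum of a unique nonempty multiset $S_+(t)$ of terms that are not $+$-sums, its \emph{summands}. The \emph{subterms} of $t$ are reached from $t$ by passing repeatedly to an argument of an ordinary symbol or to a summand of a sum. A \emph{piece} of $t$ is a subterm or a partial sum of a subterm. The \emph{size} of $t$ is its number of symbol occurrences, and its \emph{width} is its number of distinct subterms.

We use the following classical facts. Every subset of $\N^n$ has finitely many minimal elements (Dickson's lemma). The minimal nonzero solutions in $\N^n$ of a homogeneous linear system form its \emph{Hilbert basis}, which is computable and generates all solutions under addition. Presburger arithmetic is decidable, and so is unifiability modulo AC~\cite{Stickel,Fages}.

\subsection{Rewriting}

A rewrite system $\R$ is a finite set of rules $l\to r$ with $\var(r)\subseteq\var(l)$. A step replaces a piece $l\sigma$, the \emph{redex}, by $r\sigma$. Throughout, $\R$ is \emph{convergent}, that is, terminating and confluent on terms modulo AC. We write $t\nf$ for the normal form of $t$, and $s=_\E t$ when $s\nf=t\nf$.

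\begin{example}\label{ex:groups}
The standard convergent systems for exclusive or and for abelian groups, with $0$ and $\f i$ public, are
\begin{align*}
\R_{\f{xor}}:\quad & x+0\to x,\quad x+x\to 0;\\
\R_{\f{ag}}:\quad & x+0\to x,\quad x+\f i(x)\to 0,\quad \f i(0)\to 0,\\
& \f i(\f i(x))\to x,\quad \f i(x+y)\to\f i(x)+\f i(y).
\end{align*}
\end{example}

\section{Deducibility and static equivalence}\label{sec:know}

\subsection{Frames, recipes}

A \emph{frame} $\varphi=\{w_1\rhd t_1,\dots,w_n\rhd t_n\}$ assigns ground terms to parameters. A \emph{recipe} $M$ is built from public symbols, these parameters and variables. The term $M\varphi$ results from replacing each $w_j$ by $t_j$. Put
\[
D(\varphi)=\{(M\varphi)\nf \mid M\text{ a recipe}\}.
\]
A term $t$ is \emph{deducible} if $t\nf\in D(\varphi)$. Substituting deducible terms into a deducible term gives a deducible term. Two frames $\varphi,\varphi'$ with the same parameters are \emph{statically equivalent} if $M\varphi=_\E N\varphi\Leftrightarrow M\varphi'=_\E N\varphi'$ for all recipes $M,N$. Variables behave like fresh public constants, so allowing them in recipes does not change the usual notions.

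Equations between recipes are written $M\bowtie N$, and their variables are universally quantified. We write $\Psi\models M\bowtie N$ for equational consequence modulo AC.

\subsection{Bases}

A \emph{pattern} is an irreducible term that is ground or has an ordinary root. Let $P$ be a finite set of patterns. Its \emph{generators} are the members of $P$ and the terms $f(x_1,\dots,x_n)$ with $f$ public. Let $K=K(P)$ be the least set that contains the variables and contains $p\tau$ whenever $p$ is a generator and $\tau$ takes values in $K$. No normalization is performed here. The set $K$ is closed under $K$-valued substitutions, and membership in $K$ is decidable by recursion on size.

\begin{definition}[Basis]
A finite set $P$ of patterns is a \emph{basis} of $\varphi$ if $P\subseteq D(\varphi)\subseteq K(P)$.
\end{definition}

\begin{example}\label{ex:dh}
Take the single rule $\f{exp}(\f{exp}(x,y),z)\to\f{exp}(x,y+z)$ and the frame $\{w\rhd\f{exp}(\f g,\f a)\}$, with $\f a$ private. Then $\{\f{exp}(\f g,\f a),\ \f{exp}(\f g,\f a+z)\}$ is a basis. There is no ground basis.
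\end{example}

Let $G$ be the finite set of ground pieces of members of $P$. For a multiset $B$, let $B^G$ be its restriction to $G$. Let $\Lambda_+$ be the monoid of multisets generated by the $S_+(g)$ with $g\in G\cap K$.

\begin{lemma}[sums]\label{lem:sums}
A term $t$ is in $K$ if and only if $S_+(t)^G\in\Lambda_+$ and every element of $S_+(t)$ outside $G$ is in $K$.
\end{lemma}

\begin{proof}
The condition is sufficient because $K$ is closed under $+$. It is clearly necessary when $t$ is not a $+$-sum. A $+$-sum in $K$ is a ground pattern or the sum of two members of $K$, so necessity follows by induction.
\end{proof}

\section{Main procedure}\label{sec:proc}

\subsection{Critical problems}

Composing generators can create a redex, and it can produce the same term in two ways.

\begin{definition}[Critical problems]
A set $P$ of patterns has the following finitely many \emph{critical problems}.
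\begin{itemize}
\item $\Red(p)$, for each generator $p$ other than a free constant, asks that $p\tau$ be reducible.
\item $\Eq(p,p')$, for each $p\in P$ and each generator $p'$ with the same ordinary root, asks that $p\tau=p'\tau$. Here $p'$ is renamed apart and may be a copy of $p$.
\end{itemize}
A \emph{solution} is such a substitution $\tau$ that maps the variables of the problem to irreducible members of $K$. A solution $\theta$ \emph{covers} $\tau$ if $\tau=\theta\rho$ for a $K$-valued $\rho$. The set $P$ is \emph{finitary} if each critical problem has finitely many solutions that together cover all its solutions.
\end{definition}

Covering is transitive. In Example~\ref{ex:dh}, three solutions cover the problem $\Red(\f{exp}(x,y))$. They fix $y$ and map $x$ to $\f{exp}(x_1,x_2)$, $\f{exp}(\f g,\f a)$ and $\f{exp}(\f g,\f a+z)$.

\begin{definition}[Admissible]
A generator $p$ \emph{overlaps} a generator $p'$ if some proper non-ground subterm of $p$ with an ordinary root has a common instance with $p'$. The set $P$ is \emph{acyclic} if this relation has no cycle. It is \emph{admissible} if it is acyclic, or if its members are linear and there is no AC symbol.
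\end{definition}

Admissibility is decidable. Sets of ground patterns are acyclic, and so is the basis of Example~\ref{ex:dh}.

\subsection{Saturated states}

Fix a frame $\varphi$. A \emph{deduction fact} $M\rhd p$ consists of a recipe and a pattern with $(M\varphi)\nf=p$ and $\var(M)=\var(p)$. The use of variables in facts comes from~\cite{CDK}. Every pattern in $D(\varphi)$ occurs in a fact, since surplus variables of a recipe can be replaced by a public constant.

A \emph{state} is a pair $(\Phi,\Theta)$. Here $\Phi$ is a finite set of facts, with set of patterns $P$, and $\Theta$ assigns to each critical problem of $P$ a finite set of solutions.

\begin{definition}[Saturation]
The state $(\Phi,\Theta)$ is \emph{saturated} if
\begin{enumerate}
\item[(S1)] $(w\varphi)\nf\in K$ for every parameter $w$;
\item[(S2)] for each critical problem, the solutions given by $\Theta$ cover all solutions;
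\item[(S3)] $(p\theta)\nf\in K$ for every $\theta\in\Theta(\Red(p))$.
\end{enumerate}
\end{definition}

Let $\Phi^+$ consist of $\Phi$ and the pairs $f(x_1,\dots,x_n)\rhd f(x_1,\dots,x_n)$ with $f$ public. Define $\rhd_\Phi$ inductively. We have $x\rhd_\Phi x$ for each variable. If $M\rhd p$ is in $\Phi^+$ and $x\mu\rhd_\Phi x\tau$ for all $x\in\var(p)$, then $M\mu\rhd_\Phi p\tau$. Thus $t\in K$ exactly when $N\rhd_\Phi t$ for some $N$.

For each $t\in K$ fix, computably, a recipe $[t]$ with $[t]\rhd_\Phi t$. For a $K$-valued $\rho$, let $[\rho]$ be the substitution $x\mapsto[x\rho]$. Then $N\rhd_\Phi t$ implies $N[\rho]\rhd_\Phi t\rho$.

The \emph{equations} of a saturated state form the following finite set $\Psi$.
\begin{enumerate}
\item[(E1)] $w\bowtie[(w\varphi)\nf]$ for each parameter $w$, and $M\bowtie[p]$ for each ground fact $M\rhd p$ of $\Phi$.
\item[(E2)] $M[\theta]\bowtie[(p\theta)\nf]$ for $M\rhd p$ in $\Phi^+$ and $\theta\in\Theta(\Red(p))$.
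\item[(E3)] $M[\theta]\bowtie M'[\theta]$ for $M\rhd p$ in $\Phi$, $M'\rhd p'$ in $\Phi^+$ renamed apart, and $\theta\in\Theta(\Eq(p,p'))$.
\item[(E4)] $\sum_j a_j[g_j]\bowtie\sum_j b_j[g_j]$ for each AC symbol $+$. Here $g_1,\dots,g_m$ enumerate $G\cap K$, and $(a,b)$ ranges over the Hilbert basis of the system $\sum_j a_jS_+(g_j)=\sum_j b_jS_+(g_j)$.
\end{enumerate}

\paragraph{The procedure.}
Enumerate the states whose set of patterns is admissible. Test each for saturation, and return $(\Phi,\Psi)$ for the first saturated one.

A violation of (S1) or (S3) exhibits a deducible term outside $K$, and a violation of (S2) exhibits a missing solution. These can guide the search. Our proofs only need every admissible state to be examined eventually.

\subsection{Main theorem}

\begin{theorem}[soundness, completeness and termination]\label{thm:main}
Let $\R$ be convergent modulo AC and let $\varphi$ be a frame.
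\begin{enumerate}
\item Let $(\Phi,\Theta)$ be a saturated state with equations $\Psi$. For all recipes $M,N$ and all terms $t$,
\begin{align*}
M\varphi=_\E t&\iff \Psi\models M\bowtie M'\text{ and }M'\rhd_\Phi t\nf\text{ for some }M',\\
M\varphi=_\E N\varphi&\iff\Psi\models M\bowtie N.
\end{align*}
\item The sets of patterns of saturated states are exactly the finitary bases of~$\varphi$.
\item Saturation is decidable for states with an admissible set of patterns. Hence the procedure never fails, and it terminates if and only if $\varphi$ has an admissible finitary basis.
\end{enumerate}
\end{theorem}

\subsection{Application to deduction and static equivalence}

Suppose that the procedure terminates on $\varphi$. Then $t$ is deducible if and only if $t\nf\in K$, which is decidable.

Suppose that it terminates on $\varphi_1$ and $\varphi_2$, with equations $\Psi_1$ and $\Psi_2$. By part~1, the frames are statically equivalent if and only if $\varphi_2$ satisfies $\Psi_1$ and $\varphi_1$ satisfies $\Psi_2$. Each equation is checked by comparing two normal forms, with its variables left in place.

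\section{Soundness and completeness}\label{sec:sound}

Fix a saturated state. As in~\cite{BCD}, completeness is proved first for syntactic equalities and then for reductions.

\subsection{Soundness}

\begin{lemma}[soundness]\label{lem:sound}
If $N\rhd_\Phi t$ then $N\varphi=_\E t$. If $\Psi\models M\bowtie N$ then $M\varphi=_\E N\varphi$.
\end{lemma}

\begin{proof}
The first claim follows by induction on the definition of $\rhd_\Phi$. It shows that each equation (E1)--(E4) holds in $\varphi$. So do their consequences, because $=_\E$ is a congruence stable under substitution.
\end{proof}

\subsection{Completeness}

\begin{lemma}[syntactic equations]\label{lem:syn}
If $t$ is irreducible, $N\rhd_\Phi t$ and $N'\rhd_\Phi t$, then $\Psi\models N\bowtie N'$.
\end{lemma}

\begin{proof}
We use induction on the size of $t$. If $t$ is a variable, then $N=N'=t$.

Suppose that $t$ has an ordinary root. Then $N=M\mu$, $N'=M'\mu$ and $t=p\tau=p'\tau$, where $M\rhd p$ and $M'\rhd p'$ are in $\Phi^+$, renamed apart, and $x\mu\rhd_\Phi x\tau$ for each of their variables. Each $x\tau$ is a proper piece of $t$. If neither fact is in $\Phi$, we apply the induction hypothesis to the arguments of $t$. Otherwise we may assume that the first one is, and $\tau$ solves $\Eq(p,p')$. By (S2), $\tau=\theta\rho$ with $\theta\in\Theta(\Eq(p,p'))$ and $\rho$ $K$-valued. The induction hypothesis gives $\Psi\models x\mu\bowtie[x\theta][\rho]$ for each $x$. With (E3) we obtain
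\[
\Psi\models N\bowtie M[\theta][\rho]\bowtie M'[\theta][\rho]\bowtie N'.
\]

Suppose that $t$ is a $+$-sum. Unfolding the topmost uses of the generator $x_1+x_2$ gives $N=\sum N_j$ and $t=\sum t_j$ with $N_j\rhd_\Phi t_j$. For each $j$, either $t_j$ is a summand of $t$, or $N_j\rhd t_j$ is a ground fact of $\Phi$. The induction hypothesis and (E1) give $\Psi\models N\bowtie\sum[t_j]$. Likewise $\Psi\models N'\bowtie\sum[t'_j]$.

In both lists, the terms outside $G$ are exactly the summands of $t$ outside $G$. The other terms lie in $G\cap K$, and their summands add up to $S_+(t)^G$. Their multiplicities in the two lists therefore solve the system in (E4). Writing this solution as a sum of elements of the Hilbert basis gives $\Psi\models\sum[t_j]\bowtie\sum[t'_j]$.
\end{proof}

\begin{lemma}[reduction]\label{lem:red}
If $N\rhd_\Phi t$, then $t\nf\in K$ and $\Psi\models N\bowtie[t\nf]$.
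\end{lemma}

\begin{proof}
We use induction along the union of rewriting and passing to a proper piece. This relation is well founded because rewriting terminates and is closed under contexts. If $t$ is irreducible, Lemma~\ref{lem:syn} applies. Otherwise write $N=M\mu$ and $t=p\tau$ as above.

Suppose that some value of $\tau$ is reducible, and let $\tau'$ be $\tau$ with its values normalized. The induction hypothesis for these values gives $\Psi\models N\bowtie M[\tau']$. Since $M[\tau']\rhd_\Phi p\tau'$ and $t\to^+p\tau'$, the induction hypothesis concludes.

Otherwise $\tau$ solves $\Red(p)$, so $\tau=\theta\rho$ with $\theta\in\Theta(\Red(p))$ and $\rho$ $K$-valued. Put $s=(p\theta)\nf$, which is in $K$ by (S3). Lemma~\ref{lem:syn}, applied to the values of $\tau$, and (E2) give
\[
\Psi\models N\bowtie M[\theta][\rho]\bowtie[s][\rho].
\]
Since $[s][\rho]\rhd_\Phi s\rho$ and $t\to^+s\rho$, the induction hypothesis concludes again.
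\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 1 and 2]
Let $M$ be a recipe. Replace each parameter $w$ by $[(w\varphi)\nf]$. This gives a recipe $M_0$ with $\Psi\models M\bowtie M_0$ and $M_0\rhd_\Phi t_0$ for some $t_0=_\E M\varphi$. By Lemma~\ref{lem:red},
\[
(M\varphi)\nf\in K\qquad\text{and}\qquad\Psi\models M\bowtie[(M\varphi)\nf].
\]
This proves both implications from left to right. The converses follow from Lemma~\ref{lem:sound}.

It also shows that $P$ is a basis, and $P$ is finitary by (S2). Conversely, given a finitary basis, choose a fact for each pattern and a finite cover for each critical problem. The terms in (S1) and (S3) lie in $D(\varphi)\subseteq K$, so this state is saturated.
\end{proof}

\section{Non-failure}\label{sec:fail}

It remains to show that the saturation test always gives an answer. Conditions (S1) and (S3) are membership tests. Part~3 of Theorem~\ref{thm:main} thus follows from the next statement.

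\begin{proposition}\label{prop:cover}
For admissible $P$, one can decide whether a finite set of solutions of a critical problem covers all its solutions.
\end{proposition}

The linear case uses tree automata and is proved in the appendix. In this section $P$ is acyclic.

\subsection{Generalizing a solution}

Let $\tau$ be a solution. We isolate a bounded part of $\tau$ that explains why it is a solution, and we replace the rest by variables.

A \emph{witness} for $\tau$ is a finite set of equations between fully bracketed terms, with an extension $\sigma$ of $\tau$ that satisfies them. We require that every substitution satisfying the equations makes $p$ reducible, for $\Red(p)$, or makes $p$ equal to $p'$, for $\Eq(p,p')$.

For $\Eq(p,p')$ the equation $p=p'$ will do. For $\Red(p)$, the values of $\tau$ are irreducible. So any redex $l\sigma$ of $p\tau$ is $u\tau$, or a partial sum of $u\tau$, for a non-variable subterm $u$ of $p$. Hence $u=l$ or $u=l+x$ will do, with $l$ renamed apart and $x$ fresh. These equations come from a finite list.

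To \emph{record} a bracketed term $u$ under a substitution $\eta$ means two things. We put the value $u'\eta$ of each node $u'$ of $u$ into a set $V$. For each node $u'=f(u_1,\dots,u_n)$, we also note the \emph{relation} $u'\eta=f(u_1\eta,\dots,u_n\eta)$. A term is \emph{expanded} if it is the left side of a relation with $f$ ordinary.

Start with $V$ consisting of $G$ and the values of $\sigma$, and record both sides of the witness equations under $\sigma$. Then \emph{treat} each expanded term $v\in K\setminus G$ once, including those that appear along the way: write $v=q\eta$ with $q$ a generator and $\eta$ $K$-valued, and record $q$ under $\eta$.

Suppose that recording $q$ expands a new term $u\eta\notin G$. Then $u$ is a proper non-ground subterm of $q$ with an ordinary root. If $u\eta$ is in turn treated with $q'$, then $q$ overlaps $q'$. The treatments thus form a forest of bounded branching and of depth at most $|P|+1$. So $|V|$ and the number of relations have a computable bound that does not depend on $\tau$.

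\begin{definition}[Splitting]
A \emph{splitting} for $+$ consists of multisets $C(v)$ over $V$, a finite set $H$ of maps $V\to\N$, and terms $b_h$, such that for all $v\in V$
\[
S_+(v)=C(v)+\sum_{h\in H}h(v)\,S_+(b_h),
\]
and such that
\begin{enumerate}
\item[(i)] $h(v)=0$ if $v\in G$ or $v$ is not a $+$-sum;
\item[(ii)] $h(v)=h(v_1)+h(v_2)$ for every relation $v=v_1+v_2$;
\item[(iii)] if $v\in K$, then $C(v)^G\in\Lambda_+$, and $b_h\in K$ whenever $h(v)>0$.
\end{enumerate}
\end{definition}

Given a splitting for each AC symbol, take fresh variables $y_h$ and $z_v$. Define $\alpha$ on $V$ by induction on size, using the first case that applies:
\[
\alpha(v)=
\begin{cases}
v&\text{if }v\in G,\\
f(\alpha(v_1),\dots,\alpha(v_n))&\text{if $v=f(v_1,\dots,v_n)$ is expanded},\\
\sum_{s\in C(v)}\alpha(s)+\sum_h h(v)\,y_h&\text{if $v$ is a $+$-sum},\\
z_v&\text{otherwise.}
\end{cases}
\]

\begin{lemma}[generalization]\label{lem:gen}
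The substitution $\theta:x\mapsto\alpha(x\tau)$ is a solution, and it covers $\tau$.
\end{lemma}

\begin{proof}
Let $\rho$ map $y_h$ to $b_h$ and $z_v$ to $v$. By induction, $\alpha(v)\rho=v$.

The map $\alpha$ preserves every relation. For ordinary symbols this holds by definition, as $G$ is closed under pieces. For $+$, condition~(i) shows that the third formula is valid for every $v\in V$. By~(ii), each $h$ is additive on relations, and hence so is $C$.

We claim that for $v\in V\cap K$, the term $\alpha(v)$ is in $K$ and $\rho$ maps its variables into $K$. We argue by induction on size. The first and last cases of the definition are immediate. In the second case $v$ was treated as $q\eta$. So $\alpha(v)$ is the instance of $q$ by $x\mapsto\alpha(x\eta)$, and the induction hypothesis applies to each $x\eta$. In the third case, the elements of $C(v)$ outside $G$ are in $K$ by Lemma~\ref{lem:sums}, so the induction hypothesis applies to them. Condition~(iii) deals with $C(v)^G$ and with the variables $y_h$. This proves the claim.

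Thus $\theta$ is $K$-valued and $\tau=\theta\rho$, where $\rho$ is $K$-valued on the variables concerned. The values of $\theta$ are irreducible because they have irreducible instances. Finally, $x\mapsto\alpha(x\sigma)$ satisfies the witness equations, since $\alpha$ preserves relations.
\end{proof}

\subsection{Deciding saturation}

The next proof uses a Hilbert basis in the same way as AC unification~\cite{Stickel}.

\begin{lemma}[bounded width]\label{lem:width}
One can compute an integer $n$ and a finite signature such that every solution of $\Red(p)$ or $\Eq(p,p')$ is covered by a solution $\theta$ over this signature with $p\theta$ of width at most $n$.
\end{lemma}

\begin{proof}
Fix $+$, and let $C(v)$ be the restriction of $S_+(v)$ to $V$. For $s\notin V$, let $m_s(v)$ be the multiplicity of $s$ in $S_+(v)$. The map $m_s$ solves the homogeneous system (i), (ii). Write $m_s=\sum_h c_{s,h}h$ over the Hilbert basis of this system. Put $b_h=\sum_s c_{s,h}\,s$, and discard $h$ if this sum is empty.

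Let $v\in K$. Then $C(v)^G=S_+(v)^G\in\Lambda_+$. If $h(v)>0$, the summands of $b_h$ are summands of $v$ outside $G$, so $b_h\in K$ by Lemma~\ref{lem:sums}. Thus (iii) holds, and Lemma~\ref{lem:gen} applies.

The bound on $|V|$ leaves finitely many systems, so $|H|$ has a computable bound. Every subterm of a value of $\theta$ is some $\alpha(v)$ or some $y_h$, which bounds the width of $p\theta$. Every constant in $\theta$ occurs in $P$ or $\R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover} for acyclic $P$]
By transitivity, it suffices to look for an uncovered solution $\tau$ within the bounds of Lemma~\ref{lem:width}. List the distinct subterms $t_1,\dots,t_m$ of $p\tau$, with $m\le n$, each after its own subterms. The \emph{shape} of the list gives the root of each entry and, for ordinary roots, the indices of the arguments. Up to renaming of variables there are finitely many shapes. Fix one.

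The list is then determined by a multiplicity vector, over the earlier entries, for each entry that is a sum. Vectors describe such a list exactly when each has total at least two and vanishes on the entries with the same root, and no two entries have the same description. This is a Presburger condition.

Code an entry that is not a sum by its index. Code any $+$-sum of entries by $+$ and its multiplicity vector. Every piece of $p\tau$ has a unique code. The following properties of codes are Presburger definable, with the vectors of the list as parameters.
\begin{itemize}
\item $s=f(s_1,\dots,s_k)$. This is read from the list if $f$ is ordinary, and it is an addition of vectors otherwise.
\item $s=u\eta$, for a fixed term $u$. Quantify over the codes of the nodes of $u$.
\item $s$ is a piece of $s'$, by recursion on the entries. Hence irreducibility is definable too.
\item $s\in K$, again by recursion on the entries. An entry with an ordinary root is in $K$ if and only if it is $q\eta$ for a generator $q$ with that root and a $K$-valued $\eta$. The codes of $\eta$ involve earlier entries only. For a sum, use Lemma~\ref{lem:sums} and the finite generation of $\Lambda_+$.
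\end{itemize}
If $\tau=\theta\rho$, then the values of $\tau$ and of $\rho$ are pieces of $p\tau$. So the existence of an uncovered solution of the given shape is a Presburger sentence.
\end{proof}

\section{Termination}\label{sec:term}

\subsection{A semantic criterion}

For most systems of interest, termination follows from the form of a basis alone.

\begin{definition}[Tame system, simple pattern]
A redex $l\sigma$ is \emph{thin} if, for every $+$, each variable that is repeated in $l$ and is a summand of a $+$-sum of $l$ is mapped to a term that is not a $+$-sum. The system $\R$ is \emph{tame} if every reducible term contains a thin redex. A pattern is \emph{simple} if each of its sums has at most one variable summand, counted with multiplicity.
\end{definition}

Without AC symbols, all systems are tame and all patterns are simple. The system $\R_{\f{xor}}$ is tame, since $t+t$ contains $s+s$ for any summand $s$ of $t$. So is $\R_{\f{ag}}$, since $\f i(t)$ is a thin redex when $t$ is a sum. Adding rules whose left sides are linear or contain no AC symbol preserves tameness. The procedure does not need to know whether $\R$ is tame.

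\begin{theorem}\label{thm:tame}
If $\R$ is tame, every acyclic set of simple patterns is finitary. Hence the procedure terminates on every frame that has such a basis.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:gen} in such a way that $\theta$ has bounded size. There are then finitely many possible $\theta$ up to renaming.

\emph{Step 1: the witness.} We arrange that in every relation $v=v_1+v_2$ the term $v_1$ is not a $+$-sum. Bracket each recorded sum as $u_1+(u_2+(\dots+u_k))$. It suffices that only $u_k$ can have a $+$-sum as its value. In a simple pattern we put the variable summand last. This deals with all treatments, whose generators have ordinary roots, and with the problems $\Eq(p,p')$.

For $\Red(p)$, a thin redex gives a witness $u=l'$, where $l'$ is $l$ or $l+x$. In a sum of $l'$, the variables that occur only once in $l'$ can exchange summands without changing $l'\sigma$. So we may assume that all but one of them receive a single summand, and we put the remaining one last. Repeated variables receive a single summand by thinness.

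The side $u$ is already as required, unless $p=u=x_1+x_2$. In that case $l'=u_1+\dots+u_k$, and we distribute the $u_j\sigma$ between $x_1\tau$ and $x_2\tau$. If $u_k\sigma$ contributes to both, then $u_k$ is a variable that occurs once, and we replace it by two fresh variables. We obtain equations $x_1=\sum_{j\in J}u_j$ and $x_2=\sum_{j\notin J}u_j$ of the required form, and they force $x_1+x_2$ to be reducible. The witness equations still come from a finite list, so $|V|$ remains bounded.

\emph{Step 2: the splitting.} Fix $+$. Join $v$ to $v_2$ for each relation $v=v_1+v_2$. Let $W$ be a connected component of this graph on $V$, and let $B$ be the greatest multiset contained in all $S_+(v)$ with $v\in W$. Across an edge, $S_+$ changes by the single element $v_1\in V$. So each $S_+(v)-B$ is a multiset over $V$, of cardinality at most the number of relations.

We choose a multiset $\beta\subseteq B$ over $V$, of bounded cardinality, and put
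\[
C(v)=S_+(v)-B+\beta\qquad(v\in W).
\]
If $\beta\ne B$, we put the indicator function $h$ of $W$ into $H$, and we let $b_h$ be the sum of $B-\beta$. There are three cases.
\begin{itemize}
\item Some member of $W$ is in $G$ or is not a $+$-sum. Then $B$ is a bounded multiset over $V$, and we take $\beta=B$.
\item Otherwise, if $W\cap K=\emptyset$, we take $\beta$ empty.
\item Otherwise, put $c_v=(S_+(v)-B)^G$. Let $I$ be the set of multisets $\gamma$ over $G$ such that $c_v+\gamma\in\Lambda_+$ for all $v\in W\cap K$. Then $B^G\in I$ and $I+\Lambda_+\subseteq I$. For any such $v$, the set $c_v+I$ lies in the finitely generated monoid $\Lambda_+$. Dickson's lemma, applied to the coefficients on its generators, gives a finite $I_0\subseteq I$ with $I=I_0+\Lambda_+$. We take $\beta\in I_0$ with $B^G\in\beta+\Lambda_+$. Only finitely many sets $\{c_v\}$ can arise, so $\beta$ is bounded independently of $\tau$.
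\end{itemize}
Condition~(i) holds thanks to the first case. For a relation $v=v_1+v_2$ we have $h(v)=h(v_2)$ and $h(v_1)=0$, which gives~(ii). Condition~(iii) follows from Lemma~\ref{lem:sums} in the first case and is vacuous in the second. In the third case, let $v\in W\cap K$. Then $C(v)^G=c_v+\beta\in\Lambda_+$. Moreover $(B-\beta)^G\in\Lambda_+$, and the other elements of $B-\beta$ are summands of $v$ outside $G$. So $b_h\in K$.

The set $V$ and the multisets $C(v)$ are bounded, and $\sum_hh(v)\le1$. Hence every $\alpha(v)$ has bounded size.
\end{proof}

\begin{corollary}\label{cor:ground}
Deducibility and static equivalence are decidable, uniformly in $\R$, for frames with an acyclic basis when there is no AC symbol, and for frames with a ground basis when $\R$ is tame.
\end{corollary}

The existence of a ground basis is the semantic criterion of~\cite{BCD}, and it holds whenever YAPA reaches a saturated state. So our procedure succeeds whenever YAPA does. Local stability also provides ground bases~\cite{AC,AFN}. The corollary thus covers the contracting systems of~\cite{Bunch} and the theories of addition and homomorphic encryption of~\cite{AC}. With AC symbols, it decides static equivalence for tame locally stable theories under no further hypothesis.

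\begin{example}
The gain is strict even for ground bases without AC. Extend the malleable encryption of~\cite{CDK} by a third rule, with $\f c$ public:
\begin{gather*}
\f{dec}(\f{enc}(x,y),y)\to x,\qquad \f{mal}(\f{enc}(x,y),z)\to\f{enc}(z,y),\\
\f{leak}(\f{enc}(\f c,y))\to y.
\end{gather*}
Let $\varphi=\{w\rhd\f{enc}(\f m,\f k)\}$, where only $\f m$ and $\f k$ are private. The recipe $\f{leak}(\f{mal}(w,\f c))$ yields $\f k$, so $\{\f m,\f k\}$ is a ground basis. YAPA can add no fact to $\varphi$, and its failure rule remains applicable because of the non-ground term $\f{enc}(z,\f k)$. It therefore reaches no saturated state.
\end{example}

\subsection{A syntactic criterion}

Let $\R=\R_0\cup\R_1$ be convergent. Assume that either there is no AC symbol and $\R_0=\emptyset$, or there is one and $\R_0$ is $\R_{\f{xor}}$ or $\R_{\f{ag}}$. The \emph{group symbols} are $+$ and, for $\R_{\f{ag}}$, also $\f i$.

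\begin{definition}[Flat system]\label{def:flat}
The system $\R$ is \emph{flat} if, for every rule $l\to r$ of $\R_1$, the term $l$ contains no group symbol and one of the following holds:
\begin{enumerate}
\item[(a)] $r$ is a subterm of $l$ or an irreducible ground term;
\item[(b)] $r=f(r_1,\dots,r_n)$ is linear, $n\ge1$, $f$ is not a group symbol, and each $r_j$ is a variable, an irreducible ground term, or a sum $x+y$ of two variables.
\end{enumerate}
For $\R_{\f{ag}}$ there is one more requirement. Call $f(r_1\sigma\nf,\dots,r_n\sigma\nf)$ a \emph{product} if the rule is of kind~(b) and all proper pieces of $l\sigma$ are irreducible. If the right side of a rule $l\to r$ contains a sum $x+y$ of variables, then $y$ must occur exactly once in $l$, as an argument of the root, and no instance of $l$ may be a product.
\end{definition}

\begin{theorem}\label{thm:flat}
If $\R$ is flat, every frame has an acyclic basis of simple patterns. Hence the procedure always terminates, and deducibility and static equivalence are decidable.
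\end{theorem}

Flat systems are tame, so the second sentence follows from the first, which is proved in the appendix. Without AC symbols the class is close to the right-linear monadic systems, which are known to preserve regular tree languages~\cite{Salomaa}.

\begin{example}
Subterm convergent systems are flat. So are the theories of blind signatures and of prefixes in~\cite{BCD}, and those of malleable encryption and trapdoor commitments in~\cite{CDK}. So is every convergent union of these, even with shared symbols.

Over $\R_{\f{ag}}$, the following rules for exponentiation and re-encryption are flat:
\begin{gather*}
\f{exp}(\f{exp}(x,y),z)\to\f{exp}(x,y+z),\qquad\f{exp}(x,0)\to x,\\
\f{renc}(\f{penc}(x,y,z),z')\to\f{penc}(x,y,z+z'),\\
\f{pdec}(\f{penc}(x,\f{pk}(y),z),y)\to x.
\end{gather*}
Indeed, no product has root $\f{renc}$. In a product of the first rule, $\f{exp}(x,y)\sigma$ is irreducible, so $x\sigma$ does not have root $\f{exp}$.

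Over $\R_{\f{xor}}$, the following homomorphic encryption is flat:
\begin{gather*}
\f{dec}(\f{enc}(x,y),y)\to x,\qquad\f{flip}(\f{enc}(x,y),z)\to\f{enc}(x+z,y),\\
\f{comb}(\f{enc}(x,y),\f{enc}(x',y))\to\f{enc}(x+x',y).
\end{gather*}
Both systems terminate: over the positive integers, interpret $x+y$ as $x+y+1$, $\f i(x)$ as $2x$, and any other symbol as two plus the sum of its arguments. The only critical pairs not coming from $\R_0$ are those of the rules for $\f{exp}$, and they are joinable. Neither theory is a disjoint union with $\R_0$ in the sense of~\cite{ACD}.
\end{example}

\section{Limits of finite descriptions}\label{sec:limits}

No procedure can do without either of the two conditions in Theorem~\ref{thm:main}(3).

\begin{theorem}\label{thm:limits}
In each of the following cases there are a convergent system and a computable family of frames on which deducibility and static equivalence are undecidable:
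\begin{enumerate}
\item there is no AC symbol, and each frame has a finitary basis;
\item there is no AC symbol, and each frame has a linear basis;
\item there is one AC symbol, and each frame has a ground basis.
\end{enumerate}
\end{theorem}

In case~1, every frame of the family has a finite description $(\Phi,\Psi)$ as in Theorem~\ref{thm:main}(1), but it cannot be computed. Case~3 shows that tameness cannot be omitted from Corollary~\ref{cor:ground}.

\begin{proof}
Fix a deterministic two-counter machine for which it is undecidable whether a given configuration leads to the state $\f{halt}$~\cite{Minsky}. Write configurations as $q(\f s^m(0),\f s^n(0))$, using public symbols. Write instructions as pairs $u\Rightarrow v$ of the forms
\[
q(x,y)\Rightarrow q'(\f s(x),y),\qquad q(\f s(x),y)\Rightarrow q'(x,y),\qquad q(0,y)\Rightarrow q'(0,y),
\]
and symmetrically for the second counter. Distinct left sides do not unify. A configuration matches one of them exactly when its state is not $\f{halt}$.

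Each frame $\varphi(c,k)$ below contains $w\rhd\f{lock}(c,k)$. Here $\f{lock}$ is private, $c$ is a configuration, and $k$ is a private free constant, $0$ or $\f s(0)$. In each case we give a set $P$ of deducible patterns. It contains $\f{lock}(c,k)$, and it contains $k$ if the machine halts from $c$. To see that $P$ is a basis, it suffices to check that applying a public symbol to irreducible members of $K$ gives a normal form in $K$.

\emph{Case 1.} We use a standard encoding of runs by overlapping equality tests (compare~\cite[Chapter~4]{TATA}). Let $\f{cons}$ be private and let the other new symbols be public. The rules are
\begin{align*}
\f{op}_{u}(\bar x,z)&\to\f{cons}(u,\f{cons}(v,z))\quad\text{for each $u\Rightarrow v$, with variables $\bar x$},\\
\f{op}(x,y,z)&\to\f{cons}(\f{halt}(x,y),z),\\
\f{test}(\f{lock}(x,y),z,\f{cons}(x,z))&\to y.
\end{align*}
They have no critical pairs, and they terminate by a path ordering. Add the right sides of the first two lines to $P$.

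For a configuration $c_0$, both $t$ and $\f{cons}(c_0,t)$ are in $K$ if and only if
\[
t=\f{cons}(c_1,\dots\f{cons}(c_n,t')\dots),
\]
where $t'\in K$ and $c_0,\dots,c_n$ is a halting run, $n\ge0$. Indeed, if $c_0$ is not halting, then $\f{cons}(c_0,t)\in K$ means that $t=\f{cons}(c_1,t_1)$ with $c_1$ the successor of $c_0$ and $t_1\in K$. The claim follows by induction.

So the rule for $\f{test}$ can be applied to arguments in $K$ exactly when the machine halts from $c$, and it then returns $k$. Hence $P$ is a basis. The reduction problem for $\f{test}$ has no solution, or is covered by the solution in which $t'$ is a variable. Those for $\f{op}$ and $\f{op}_u$ are covered by the identity, and the others have no solution. Distinct patterns with root $\f{cons}$ do not unify. The equality problem between a pattern and its copy is covered by the solution that identifies corresponding variables. Equality problems for ground patterns have finitely many solutions. Thus $P$ is finitary.

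\emph{Cases 2 and 3.} Add the instruction $\f{halt}(x,y)\Rightarrow\f{halt}(x,y)$. Let $\f b$ be a constant. Let $\nu(z)$ stand for $\f e(z)$ in case~2 and for $\f b+z$ in case~3. Both systems contain the rules
\begin{align*}
\f{run}(z,\nu(z'),u)&\to\f{run}(z,z',v)&&\text{for each }u\Rightarrow v,\\
\f{run}(z,\f b,q(x,y))&\to0&&\text{for each }q\ne\f{halt},\\
\f{run}(\f{lock}(x,y),\f b,\f{halt}(x',y'))&\to y.
\end{align*}
The normal form of $\f{run}(\f{lock}(c,k),\nu^n(\f b),c)$ is $k$ if the machine halts within $n$ steps, and $0$ otherwise.

In case~2, the symbols $\f e,\f{run}$ are private and $\f b,\f{dbl},\f{start}$ are public. Add the rules
\[
\f{dbl}(x)\to\f e(\f e(x)),\qquad\f{start}(\f{lock}(x,y),z,\f e(z))\to\f{run}(\f{lock}(x,y),z,x).
\]
Add $w'\rhd\f e(\f b)$ to the frame, and add $\f e(\f b)$ and $\f e(\f e(x))$ to $P$. If $t$ does not have root $\f e$, then $\f e^n(t)\in K$ if and only if $t=\f b$, or $n$ is even and $t\in K$. So a term and its image under $\f e$ are both in $K$ exactly when the term is some $\f e^n(\f b)$. The rule for $\f{start}$ thus produces only the runs above, and $P$ is a linear basis.

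In case~3, $\f b$ is private, while $\f{run}$, $\f{start}$ and a constant $\f a$ are public. Add the rule
\[
\f{start}(\f{lock}(x,y),z,z+z')\to\f{run}(\f{lock}(x,y),z',x).
\]
Add $w'\rhd\f a+\f b$ to the frame and $\f a+\f b$ to $P$. Then $\f b\notin K$. A sum is in $K$ if and only if its summands other than $\f b$ are in $K$ and $\f b$ occurs at most as often as $\f a$. So only the first rule for $\f{run}$ applies to arguments in $K$, and it keeps them in $K$.

When the rule for $\f{start}$ applies, the value of $z'$ is a sum of copies of $\f b$ and members of $K$. If some summand is not $\f b$, all copies of $\f b$ are consumed and the normal form is in $K$. Otherwise we obtain one of the runs above. Each of these runs is produced by a recipe $\f{start}(w,n\f a,nw')$ with $n\ge1$. Thus $P$ is a ground basis.

Both systems terminate. To see this, work over the positive integers and interpret $+$ as addition, $\f{run}(x,y,z)$ as $x+2y+z$, $\f{start}(x,y,z)$ as $2x+y+2z$, $\f{dbl}(x)$ as $x+3$, and any other symbol as one plus the sum of its arguments. Both are confluent, since a redex determines its rule and matching substitution, and there is no overlap below the root.

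\emph{Conclusion.} In all three cases, a private $k$ is deducible from $\varphi(c,k)$ if and only if the machine halts from $c$. If it halts, one recipe $M$ returns $k$ for every $k$, and $M\bowtie0$ distinguishes $\varphi(c,0)$ from $\varphi(c,\f s(0))$.

If it does not halt, evaluate recipes from the leaves upward. The rule with right side $y$ is never applicable. The symbol $\f{lock}$ occurs only in $\f{lock}(c,k)$, and no other rule extracts or tests its second argument. So replacing $\f{lock}(c,0)$ by $\f{lock}(c,\f s(0))$ maps the value of each recipe in the first frame to its value in the second. This replacement is invertible, so the frames are statically equivalent.
\end{proof}

\section{Conclusion and future work}

A single procedure, with no failure case, computes intruder knowledge for convergent theories modulo AC whenever there is an admissible finitary basis. This covers all inputs on which YAPA succeeds and all flat theories. Dropping either condition leads to undecidability.

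We do not know whether a linear finitary basis is enough in the presence of AC symbols, and we have not treated private AC symbols. Some useful theories have frames with no finite basis at all, such as encryption that is homomorphic over an abelian group. They would need infinite families of patterns. Complexity bounds for flat theories and an efficient search strategy also remain to be found.

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:cover} for linear $P$ without AC symbols]
Comon and Jacquemard~\cite{CJ} show that the ground terms containing no instance of finitely many given terms are accepted by an automaton with disequality constraints, and that emptiness of such automata is decidable. By taking a product with a tree automaton, we can therefore decide the following question:
\begin{quote}
$(*)$ Does a given regular tree language contain a term none of whose subterms is an instance of one of finitely many given terms?
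\end{quote}

Free public constants that do not occur in $P$ can be replaced by fresh variables in any solution, so we may ignore them. Encode the variables of solutions as ground terms $\f v(\f n^j(\f o))$ over three new symbols. The signature is now finite, and $K$ is regular because the generators are linear.

The solutions are the substitutions with irreducible values in $K$ that are instances of one of finitely many most general unifiers $\mu$. These unify $p$ with $p'$, or a non-variable subterm of $p$ with a left side of $\R$. Fix $\mu$, restricted to the variables of the problem, and let $x_1,\dots,x_k$ be the variables of its values. Represent $\tau=\mu\eta$ by $T=\langle x_1\eta,\dots,x_k\eta\rangle$, using a new symbol that occurs only at the root.

Let $u$ be a fixed term or tuple over $x_1,\dots,x_k$. For regular $L$, the condition $u\eta\in L$ is a regular condition on $T$. For fixed $u'$, the condition that $u\eta$ is an instance of $u'$ is either false, or says that $T$ is an instance of a fixed tuple, found by unifying $u$ and $u'$. We draw three consequences.
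\begin{itemize}
\item That $\tau$ is $K$-valued is a regular condition on $T$.
\item The values of $\tau$ are irreducible if and only if $T$ is irreducible and is an instance of none of finitely many tuples.
\item A solution $\theta$ covers $\tau$ if and only if $\tau$ is an instance of $\theta$ and its subterms at the variable positions of $\theta$ are in $K$. The first part says that $T$ is an instance of a fixed tuple, and the second is regular.
\end{itemize}
So the existence of an uncovered solution is a finite disjunction of questions~$(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Assume that the terms of $\varphi$ are irreducible, and put $D=D(\varphi)$. If $\R_0=\emptyset$, ignore every mention of sums and cosets below. Otherwise the normal forms are an abelian group under $s\oplus t=(s+t)\nf$, and $D$ is a subgroup. Call a term \emph{plain} if it is not a variable and its root is not a group symbol.

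Let $T$ be the set of subterms of $0$, of the terms of $\varphi$, and of the ground terms mentioned in Definition~\ref{def:flat}. For $\R_{\f{xor}}$, close $T$ under $\oplus$. In all cases $T$ is a finite set of irreducible ground terms, closed under subterms.

A \emph{cell} is $D$, a singleton $\{t\}$, or a coset $t\oplus D$, with $t\in T$. There are finitely many cells, and two cells that meet are nested. A \emph{box} $(f;B_1,\dots,B_n)$ consists of a non-group symbol and cells such that $f(t_1,\dots,t_n)$ is deducible whenever $t_j\in B_j$ for all $j$. We say that these terms lie in the box.

\emph{Step 1: every plain subterm of a member of $D$ is in $T$ or lies in a box.} Normalize $M\varphi$ by steps whose redexes have only irreducible proper pieces. We show that, at each stage, every plain subterm $s=f(s_1,\dots,s_n)$ satisfies one of the following:
\begin{enumerate}
\item[(1)] $s\in T$;
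\item[(2)] $f$ is public and every $s_j\nf$ is in $D$;
\item[(3)] $f(s_1\nf,\dots,s_n\nf)$ is a product and lies in a box.
\end{enumerate}
In case~(2) we have the box $(f;D,\dots,D)$, so this proves Step~1.

Initially (1) or (2) holds. A plain subterm strictly above the redex is reducible, so it satisfies (2) or (3), and the step preserves these conditions. Rules of $\R_0$ and rules of kind~(a) create no other plain subterm outside $T$. A step $l\sigma\to r\sigma$ of kind~(b) creates only $r\sigma$, and we must find a box for it.

Call a non-variable node $u$ of $l$ \emph{open} if $u\sigma\notin T$. The root is open, and so is every ancestor of an open node. For each open $u$, the arguments of $u\sigma$ are irreducible, so we can fix a box in which $u\sigma$ lies. We take $(f;D,\dots,D)$ when (2) holds.

Assign a cell to each occurrence of a variable $x$ in $l$. If its parent is open, take the corresponding cell of the parent's box. Otherwise $x\sigma\in T$, and we take $\{x\sigma\}$. All cells assigned to $x$ contain $x\sigma$, so one of them, $B_x$, is the smallest.

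Let $\sigma'$ satisfy $x\sigma'\in B_x$ for all $x$. We claim that $u\sigma'$ is deducible for every open $u$. Working from the leaves upward, we check that the normal form of each argument stays in its cell. This holds for a variable by the choice of $B_x$. A non-variable argument that is not open keeps its value. For an open argument $u'$, the term $u'\sigma$ is in $D\setminus T$. Its cell is therefore $D$, and $u'\sigma'$ is deducible by induction. This proves the claim.

So $l\sigma'$ is deducible, and hence so is $r\sigma'$. As $r$ is linear, the terms $r_j\sigma'\nf$ range independently over sets of the form $B_x$, $\{r_j\}$ or $B_x\oplus B_y$. It remains to see that $B_x\oplus B_y$ is a cell. For $\R_{\f{xor}}$ this holds because $T$ is closed under $\oplus$. For $\R_{\f{ag}}$, the redex $l\sigma$ is not a product, so it satisfies~(2). Hence $B_y=D$, and $B_x\oplus D$ is a cell. These cells form the required box.

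\emph{Step 2: the basis.} Let $A$ consist of the plain terms $a\ne0$ of $T$ and, for $\R_{\f{ag}}$, their inverses $\f i(a)$. Let $\Gamma$ be the set of irreducible sums of one or more members of $A$, ordered by inclusion of multisets. Let $P$ consist of the irreducible terms among the following:
\begin{itemize}
\item the members of $D\cap T$, and the minimal members of $D\cap\Gamma$;
\item the terms $f(s_1,\dots,s_n)$, for each box $(f;B_1,\dots,B_n)$ with $n\ge1$. Here $s_j=t$ if $B_j=\{t\}$, and $s_j=z_j$ if $B_j=D$. Otherwise $s_j$ is $c$ or $c+z_j$, for any minimal member $c$ of $B_j\cap\Gamma$.
\end{itemize}
The set $P$ is finite by Dickson's lemma, and $P\subseteq D$ because variables are in $D$. Its patterns are simple. None has a proper non-ground subterm with an ordinary root, so $P$ is acyclic.

We show by induction on size that every $d\in D$ is in $K$. By Step~1, if $t$ is $d$ or an argument of $d$, then every summand of $t$ outside $A$ is in $D$.

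Variables, public constants and members of $D\cap T$ are in $K$. If $d=\f i(a)$, then $a$ is a smaller member of $D$. Let $d$ be a sum. If it has a summand outside $A$, or is a non-minimal member of $D\cap\Gamma$, then it is the sum of two smaller members of $D$. Otherwise $d\in P$.

Finally, let $d=f(t_1,\dots,t_n)$ lie in a box. If $B_j=D$, then $t_j\in K$ by induction. Suppose that $B_j$ is a coset other than $D$. The summands of $t_j$ in $A$ then add up to a member of $B_j\cap\Gamma$, which contains a minimal member $c$. So $t_j=c$, or $t_j=c+e$ with $e\in D$, and then $e\in K$ by induction. Thus $d$ is a $K$-valued instance of one of the terms listed for this box. That term is irreducible because $d$ is, so it belongs to $P$. Hence $d\in K$.
\end{proof}

\end{document}
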